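\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\allowdisplaybreaks[4]

\begin{document}

\title{Arbitrary Long-time Dynamics of a Diffuse Interface Model\\
for Tumor Growth under Stationary Medication}
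\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Cahn--Hilliard--reaction--diffusion model for tumor growth in which a medication enters as a source in the nutrient equation. If the source dies out fast enough, every solution is known to converge to an equilibrium. We show that under a source that is constant in time, however weak, every finite-dimensional dynamics can occur, and can be stable. Fix the potential and the proliferation function, subject to an explicit nondegeneracy condition that the usual choices satisfy. Fix also any smooth domain in $\R^3$ and any vector field on any compact manifold. On every sufficiently large dilate of the domain there is a small, smooth, localized, time-independent source for which the system has an attracting invariant manifold whose flow is, up to a change of time scale, as close as we wish to the prescribed one. In particular, limit cycles and chaotic attractors occur for open sets of medications and initial data. For a constant proliferation function this is impossible, because a Lyapunov functional exists for every stationary source of zero mean.
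\end{abstract}

\section{Introduction}

Diffuse interface models treat a tumor and its host tissue as a mixture. They typically couple a Cahn--Hilliard equation with a reaction-diffusion equation for a nutrient (see \cite{CL,GLSS,HZO}). A basic question about such a model is what becomes of the tumor when a treatment is kept up for a long time. The rigorous answers available are of two kinds. Some give a global attractor. Others give convergence to an equilibrium, but require the external action to vanish in the limit. In this paper we treat the simplest sustained treatment, one that does not depend on time.

Let $\Omega\subset\R^3$ be a bounded, connected, smooth domain, and let $\Omega_R=R\,\Omega$ for $R>0$. The system, which goes back to \cite{HZO}, is
\begin{align}
&\phi_t-\Delta\mu=P(\phi)(\sigma-\mu) &&\text{in }\Omega_R\times(0,+\infty),\label{p1}\\
&\mu=-\Delta\phi+F'(\phi) &&\text{in }\Omega_R\times(0,+\infty),\label{p2}\\
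&\sigma_t-\Delta\sigma=-P(\phi)(\sigma-\mu)+u &&\text{in }\Omega_R\times(0,+\infty),\label{p3}\\
&\partial_\nu\phi=\partial_\nu\mu=\partial_\nu\sigma=0 &&\text{on }\partial\Omega_R\times(0,+\infty).\label{bc}
\end{align}
Here $\phi$ is the tumor cell fraction, $\mu$ its chemical potential and $\sigma$ the nutrient concentration. The function $F$ is a double-well potential, $P$ is the proliferation function and $u$ is the medication. Large $R$ means that the tissue is large compared with the thickness of the interface.

For $u=0$, well-posedness and the global attractor were obtained in \cite{FGR}. Chemotaxis was added in \cite{GY}, and the attractor of the different model of \cite{GLSS} was studied in \cite{MRS}. The optimal choice of $u$ on a finite time interval was considered in \cite{CGRS,CRW}. Cavaterra, Rocca and Wu \cite{CRW} also posed the problem of long-time treatment. For analytic $F$ and positive $P$ they proved that every solution converges to a single equilibrium, provided that $\|u(t)\|_{L^2}\le C(1+t)^{-3-\rho}$ for some $\rho>0$. Their proof combines the \L ojasiewicz--Simon method \cite{S} with the dissipation of the free energy
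\begin{equation}\label{E}
\mathcal E(\phi,\sigma)=\int\Big(\frac12|\nabla\phi|^2+F(\phi)+\frac12\sigma^2\Big)\dx .
\end{equation}
Convergence has since been established for many other Cahn--Hilliard systems; see \cite{GP,GOPW,KPSY} for recent examples.

Suppose now that $u=u(x)$. Since $\frac{\rm d}{{\rm d}t}\int(\phi+\sigma)\dx=\int u\dx$, bounded solutions require $u$ to have zero mean, so that supply and uptake balance. One might expect the tumor still to settle down, at least when $u$ is weak. We prove the following.
\begin{description}
\item[1. Nonconstant proliferation: every dynamics occurs.] Assume that $F$ and $P$ satisfy four inequalities at one point where $F''$ vanishes. Then, for every $\Omega$ and all large $R$, any prescribed flow on a compact manifold is reproduced with any prescribed accuracy on an \emph{attracting} invariant manifold of \eqref{p1}--\eqref{bc} (Theorem \ref{main}). Only $u$ is chosen. It is smooth, of size $O(R^{-5/2})$, and supported in the dilate of an arbitrarily prescribed open part of $\Omega$. The conclusion survives small changes of $u$ and of the total mass.
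\item[2. Constant proliferation: no recurrence.] If $P$ is a positive constant, a modification of $\mathcal E$ is a strict Lyapunov functional for every stationary $u$ of zero mean (Proposition \ref{const}).
\end{description}
Thus the convergence theorem of \cite{CRW} has no counterpart for sustained treatments. No property of flows whose failure is stable under perturbation can hold for all weak stationary medications. The cause is the dependence of the proliferation rate on the phase.

The proof has three ingredients. First, if $\phi$ stays within $O(R^{-2})$ of a zero of $F''$, the medication can create any Schr\"odinger potential in the rescaled linearized system. We choose a potential whose second eigenvalue is zero and has high multiplicity. This yields many neutral modes and no unstable one. Second, the potential controls only the symmetric part of the linear interaction of these modes, which is not enough to leave the class of gradient flows. We therefore add a rapidly oscillating component to the medication. Its averaged effect contains a non-reciprocal term, with coefficient proportional to $P'(F'''-2P')$, and this term produces every antisymmetric matrix (Proposition \ref{matrix}). This is the main new step. Third, with the linear part free, the quadratic interaction coming from $F'''$ suffices to build any dynamics.

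Realizing vector fields on center manifolds is a method of Pol\'a\v cik \cite{Po1,Po2}; see also \cite{PR}. In those works the equation is scalar and of second order, the nonlinearity is at one's disposal, and the maximum principle makes the chaotic sets unstable. Stable chaos was obtained by Vakulenko \cite{V} through fast-slow quadratic systems, and Lemma \ref{quad} is a version of that idea. The closest result we know is \cite{VS}, on Marangoni convection, where a spatial heat source is among the design parameters. The construction of a multiple eigenvalue from a complete graph, in the Appendix, follows Colin de Verdi\`ere \cite{CdV}. For Cahn--Hilliard models with driven reactions, non-equilibrium behavior has been found by stability analysis and simulation (e.g., \cite{Z}). To our knowledge, no realization theorem was known for a diffuse interface tumor model.

As in the other realization results, the invariant manifolds are small and the motion on them is slow. We give no estimate of how large $R$ must be. Our construction is three-dimensional, and the planar case remains open.

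Section 2 collects the assumptions and the invariant manifold theorems that we use. Section 3 contains the main theorem and its proof. Constant proliferation rates are treated in Section 4, and the Schr\"odinger potential is constructed in the Appendix.

\section{Preliminaries}

\subsection{Notations and assumptions}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and $\overline v$ for the mean value of $v$. The operator $A=-\Delta$ has domain $H^2_N=\{v\in H^2:\partial_\nu v=0\}$, and $A^{-1}$ is its inverse on functions of zero mean. We assume that there is $s_0\in\R$ such that the following hold.
\begin{itemize}
\item[\textbf{(F1)}] $F$ is of class $C^\infty$ near $s_0$, $F''(s_0)=0$ and $F_3:=F'''(s_0)\ne0$.
\item[\textbf{(P1)}] $P$ is of class $C^\infty$ near $s_0$, $p:=P(s_0)>0$, $P_1:=P'(s_0)\neq0$ and $2P_1\ne F_3$.
\end{itemize}

\begin{remark}
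For the quartic potential $\frac14(s^2-1)^2$, and for the logarithmic double-well potential, the negative zero $s_0$ of $F''$ has $F_3<0$. Then \textbf{(P1)} holds for every $P$ that is smooth near $s_0$ with $P(s_0)>0$ and $P'(s_0)>0$. This includes $p_0(1+s)_+$ and $p_0(1-s^2)_+$ for every $p_0>0$, as well as strictly positive functions admitted in \cite{CRW}.
\end{remark}

\subsection{Well-posedness and invariant manifolds}

Let $\cX=H^2_N\times H^1$, and let $\cX_m$ be the set of $(\phi,\sigma)\in\cX$ with $\overline{\phi+\sigma}=m$. After elimination of $\mu$, the system is a semilinear equation in $L^2\times L^2$ with principal part ${\rm diag}(A^2,A)$. Since $H^2$ is an algebra, the remaining terms define a smooth map into $L^2\times L^2$ on the part of $\cX$ where $\phi$ takes values near $s_0$. Hence the system generates a local semiflow there \cite[Chapter 3]{He}. If $\overline u=0$, it preserves each $\cX_m$. Under the growth assumptions of \cite{CRW}, these solutions are the global solutions considered in that paper.

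Throughout, we fix a compact smooth manifold $\cM$ without boundary, a smooth vector field $X$ on $\cM$, an integer $k\ge1$ and $\varepsilon>0$.

\begin{definition}
A $C^{k+1}$ vector field $Y$ on an open subset of $\R^n$ \emph{carries} $X$ if there is a $C^{k+1}$ embedding $j:\cM\to\R^n$ such that $j(\cM)$ is invariant, $\|j^*Y-X\|_{C^k}<\varepsilon$, and $j(\cM)$ is $(k+1)$-normally hyperbolic with contracting normal bundle.
\end{definition}

We need two classical results. For the first see \cite{Fe1,Fe2,HPS}, and for the second \cite[Chapter 6]{He} and \cite{VI}.

\begin{proposition}\label{fen}
(1) If $Y$ carries $X$, so does every field that is close enough to $Y$ in $C^{k+1}$ on a neighborhood of $j(\cM)$. The corresponding manifolds are asymptotically stable, and they attract a common neighborhood of $j(\cM)$ exponentially, with asymptotic phase.

(2) Consider a smooth system $\dot y=f(y,w)$, $\dot w=\Lambda g(y,w)+g_1(y,w)$. Suppose that $g(y,w_0(y))=0$ for a smooth map $w_0$, and that the eigenvalues of $\partial_wg(y,w_0(y))$ have negative real parts. If $f(y,w_0(y))$ carries $X$, then the full system carries $X$ for all large $\Lambda$.
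\end{proposition}

\begin{proposition}\label{cm}
Let $\cA$ be sectorial with compact resolvent in a Hilbert space $\mathcal Y$. Suppose that $0$ is a semisimple eigenvalue and that all other eigenvalues have positive real parts. Let $\mathcal N(z,\zeta)\in\mathcal Y$ be smooth for small $z\in\mathcal Y^{1/2}$ and small $\zeta$ in a Hilbert space, with $\mathcal N(0,0)=0$ and $D_z\mathcal N(0,0)=0$. Let $l\ge2$. Then, for small $\zeta$, the equation $z_t+\cA z=\mathcal N(z,\zeta)$ has a locally invariant manifold with these properties.
\begin{itemize}
\item[(1)] It is a graph over a neighborhood of $0$ in $\ker\cA$, of class $C^l$ jointly with $\zeta$. It contains all small equilibria, and for $\zeta=0$ it is tangent to $\ker\cA$ at $0$.
\item[(2)] For each solution $z$ starting near $0$, at distance $d$ from the manifold, there is a solution $\tilde z$ on the manifold such that $\|z(t)-\tilde z(t)\|_{\mathcal Y^{1/2}}\le Cde^{-ct}$ as long as $\tilde z$ stays near $0$. The constants $C,c>0$ and the neighborhoods are independent of $\zeta$.
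\end{itemize}
\end{proposition}

\section{Long-time Dynamics under Stationary Medication}

\begin{definition}\label{real}
A medication $u=u(x)$ with $\overline u=0$ \emph{realizes} $X$ at mass $m$ if there are a $C^{k+1}$ embedding $j:\cM\to\cX_m$, a vector field $\widetilde X$ on $\cM$ with $\|\widetilde X-X\|_{C^k}<\varepsilon$, and a number $\nu>0$ such that:
\begin{itemize}
\item[(1)] for every integral curve $\gamma$ of $\widetilde X$, the curve $j(\gamma(\nu t))$ solves \eqref{p1}--\eqref{bc};
\item[(2)] $j(\cM)$ is asymptotically stable in $\cX_m$, and every solution in $\cX_m$ that starts near $j(\cM)$ approaches one of these curves exponentially.
\end{itemize}
\end{definition}

\begin{theorem}[Realization of arbitrary dynamics]\label{main}
Assume \textbf{(F1)} and \textbf{(P1)}. Let $\Omega\subset\R^3$ be any bounded, connected, smooth domain, let $\omega\subset\Omega$ be open and nonempty, and let $\cM$, $X$, $k$, $\varepsilon$ be arbitrary. There is $R_0$ such that, for every $R\ge R_0$, some $u_R\in C_c^\infty(R\omega)$ of zero mean realizes $X$ at some mass $m_R$, and
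\begin{equation}\label{small}
\|u_R\|_{C^l(\overline{\Omega_R})}\le C_l\,R^{-5/2}\qquad\text{for all }l\ge0,
\end{equation}
with $C_l$ independent of $R$. Moreover, every $u$ of zero mean close to $u_R$ in $L^2$ realizes $X$ at every mass close to $m_R$. For all these $u$ there is a common nonempty open set of initial data in $\cX$ whose solutions are attracted by the corresponding manifolds.
\end{theorem}

\begin{corollary}
Assume \textbf{(F1)} and \textbf{(P1)}, and let $R$ be large. Each of the following occurs for a nonempty open set of stationary medications of zero mean and a nonempty open set of initial data.
\begin{itemize}
\item[(1)] The solution approaches a nonconstant periodic solution.
\item[(2)] The solution approaches an attractor of positive topological entropy, on which the flow is orbitally equivalent to a prescribed Anosov flow.
\end{itemize}
In both cases the solution is bounded and has no limit as $t\to+\infty$.
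\end{corollary}

\begin{proof}
Take for $X$ the rotation of the circle, or the prescribed Anosov field. Both are structurally stable and have no zeros. Choose $k=1$ and $\varepsilon$ small.
\end{proof}

The proof of Theorem \ref{main} occupies the rest of this section. We may assume that $\omega$ is a ball with closure in $\Omega$.

\subsection{A quadratic model and a Schr\"odinger potential}

\begin{lemma}\label{quad}
There is an integer $M$, depending only on $\cM,X,k,\varepsilon$, with the following property. Let $E$ be a finite-dimensional space and $\cQ:E\times E\to E$ a symmetric bilinear map. Suppose that there are $\eta^1,\dots,\eta^M\in E$ such that the vectors $\eta^i$ and $\cQ(\eta^i,\eta^j)$, $i\le j$, are linearly independent. Then, for some linear map $B$, the system $\dot e=Be+\cQ(e,e)$ carries $X$.
\end{lemma}

\begin{proof}
Embed $\cM$ in $\R^n\setminus\{0\}$. Extend $X$ to a tubular neighborhood and add a strong contraction along the normal fibers. This gives a smooth field that carries $X$, and we may take it to vanish near $0$. By polynomial approximation and Proposition \ref{fen}(1), some field $\sum_{1\le|\alpha|\le d}Y_\alpha y^\alpha$ carries $X$.

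Introduce variables $z_\alpha$, $1\le|\alpha|\le d$, and identify those with $|\alpha|=1$ with the coordinates of $y$. For $|\alpha|\ge2$ write $y^\alpha=y_iy^{\alpha'}$, for one choice of $i$, and consider
\[
\dot y=\sum_\alpha Y_\alpha z_\alpha,\qquad \dot z_\alpha=\Lambda(y_iz_{\alpha'}-z_\alpha)\quad(|\alpha|\ge2).
\]
The fast equations vanish at $z_\alpha=y^\alpha$, and their linearization is triangular with diagonal $-\Lambda$. By Proposition \ref{fen}(2) we obtain a system $\dot z=B_0z+\cQ_0(z,z)$, on some $\R^M$, that carries $X$.

Set $\iota z=\sum z_i\eta^i$. By independence, there is a linear map $\ell:E\to\R^M$ with $\ell\iota=I$ and $\ell\cQ(\iota z,\iota z)=\cQ_0(z,z)$. Take $B=\iota B_0\ell-\Lambda(I-\iota\ell)$. For $e=\iota z+w$, with $w\in\ker\ell$, the system reads
\[
\dot z=B_0z+\ell\cQ(e,e),\qquad \dot w=-\Lambda w+(I-\iota\ell)\cQ(e,e).
\]
Proposition \ref{fen}(2) applies once more.
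\end{proof}

The next lemma is proved in the Appendix. From here on, all operators act on the fixed domain $\Omega$.

\begin{lemma}\label{pot}
There is $V\in C^\infty(\overline\Omega)$, constant outside a compact subset of $\omega$, such that the space $E=\ker(A+V)$, with orthonormal basis $e_1,\dots,e_N$ and orthogonal projection $\Pi$, has the following properties.
\begin{itemize}
\item[\textbf{(E1)}] The elements of $E$ have zero mean. There is $c_0>0$ such that $\int_\Omega(|\nabla v|^2+Vv^2)\dx\ge c_0\|v\|_{H^1}^2$ whenever $\overline v=0$ and $\Pi v=0$.
\item[\textbf{(E2)}] The products $e_ie_j$, $i\le j$, are linearly independent on $\omega$.
\item[\textbf{(E3)}] If $\Theta\ne0$ is an antisymmetric matrix, the field $J_\Theta=\sum\Theta_{ij}e_i\nabla e_j$ is not affine on $\omega$.
\item[\textbf{(E4)}] Let $\cG=\Pi A^{-1}|_E$. There are $\eta^1,\dots,\eta^M\in E$ such that the vectors $\cG\eta^i$ and $\Pi(\eta^i\eta^j)$, $i\le j$, are linearly independent.
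\end{itemize}
\end{lemma}

By \textbf{(E4)} and Lemma \ref{quad}, we can fix a linear map $B$ on $E$ such that
\begin{equation}\label{model}
\dot e=Be-\tfrac12F_3\,\cG^{-1}\Pi(e^2)\qquad\text{carries }X.
\end{equation}
We shall obtain this system as a limit of reduced equations on center manifolds.

By \textbf{(E2)}, there is a linear map $S\mapsto V_S\in C_c^\infty(\omega)$, defined on symmetric operators on $E$, such that
\begin{equation}\label{VS}
(V_Se,e')=(Se,e')\qquad\text{for all }e,e'\in E.
\end{equation}
Put $g=(1+2p)^{-1}$. For $\chi\in C_c^\infty(\omega)$ and a unit vector $\xi$, define an antisymmetric operator $K_{\chi,\xi}$ on $E$ by
\begin{equation}\label{Kdef}
(K_{\chi,\xi}e,e')=\frac{(F_3-2P_1)P_1g^2}{2p^2}\int_\Omega\chi^2\big(e'\partial_\xi^2e-e\,\partial_\xi^2e'\big)\dx .
\end{equation}
The constant is nonzero by \textbf{(P1)}. These operators span all antisymmetric ones. Indeed, if $\Theta$ annihilates them, then $\xi\cdot\partial_\xi J_\Theta=\sum\Theta_{ij}e_i\partial_\xi^2e_j$ vanishes on $\omega$ for every $\xi$. The symmetric gradient of $J_\Theta$ is then zero, so $J_\Theta$ is affine and $\Theta=0$ by \textbf{(E3)}. Moreover, since $\Delta e=Ve$ on $E$, the sum of $K_{\chi,\xi}$ over an orthonormal frame is zero. So the convex cone generated by the $K_{\chi,\xi}$ is the whole space of antisymmetric operators.

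Choose finitely many pairs $(\chi_l,\xi_l)$ that generate this cone. After a small perturbation we may assume that $\xi_l\ne\pm\xi_{l'}$ for $l\ne l'$. The operators $K_{\chi_l,\xi_l}$ satisfy a linear relation with positive coefficients. Adding a large multiple of it to a linear right inverse, we find smooth positive functions $\tau_l$ such that
\begin{equation}\label{tau}
\sum_l\tau_l(K)^2K_{\chi_l,\xi_l}=K\qquad\text{for all antisymmetric $K$ with }|K|<2.
\end{equation}

\subsection{Steady states and the linearized system}

Set $h=1/R$ and rescale the space variable. On $\Omega$ the system becomes
\begin{equation}\label{sc}
\begin{gathered}
\phi_t+h^2A\mu=P(\phi)(\sigma-\mu),\qquad \mu=h^2A\phi+F'(\phi),\\
\sigma_t+h^2A\sigma=-P(\phi)(\sigma-\mu)+u .
\end{gathered}
\end{equation}
Our parameter is a pair $\varpi=(S,K)$ of a symmetric and an antisymmetric operator on $E$, with $|S|\le1$ and $|K|\le1$. All estimates below hold for small $h$, uniformly in $\varpi$. Let $W=V+h^{1/4}V_S$. By \textbf{(F1)}, the equation $F''(\phi_0)=h^2W$ defines a smooth function $\phi_0$ close to $s_0$. Put
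\begin{equation}\label{steady}
\begin{gathered}
\psi=\sum_l\tau_l(K)\chi_l\cos(\xi_l\cdot x/h),\qquad \phi_*=\phi_0+h^{5/2}\psi,\qquad P_*=P(\phi_*),\\
\mu_*=h^2A\phi_*+F'(\phi_*),\qquad \sigma_*=\mu_*+\frac{h^2A\mu_*}{P_*},\qquad u=h^2A(\mu_*+\sigma_*).
\end{gathered}
\end{equation}
Then $(\phi_*,\sigma_*)$ is a steady state of \eqref{sc}, and it is constant outside a compact subset of $\omega$. Hence $u\in C_c^\infty(\omega)$ and $\overline u=0$. Also $(h\partial)^\alpha u=O(h^{5/2})$ for every $\alpha$, which is \eqref{small} in the original variables.

We call a family of functions \emph{regular} if it is bounded in every $C^l(\overline\Omega)$. The symbol $\Osc$ denotes any family of the form ${\rm Re}\sum_le^{i\xi_l\cdot x/h}f_l$, with regular amplitudes $f_l$ supported in a fixed compact subset of $\omega$. The integral of $\Osc$ against a regular family is $O(h^{10})$. Define
\[
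a=h^{-2}F''(\phi_*),\qquad q=h^{-2}P'(\phi_*)(\sigma_*-\mu_*)=\frac{P'(\phi_*)}{P_*}A\mu_* .
\]
The family $h^{-2}(\phi_0-s_0)$ is regular, and
\[
A\mu_*=h^2A^2\phi_0+h^{1/2}(h^2A)^2\psi+F''(\phi_*)A\phi_*-F'''(\phi_*)|\nabla\phi_*|^2 .
\]
Taylor's formula therefore gives, with remainders in $L^\infty$,
\begin{align}
a&=W+h^{1/2}F_3\psi+h^{5/2}\Osc+O(h^3),\label{ea}\\
q&=h^{1/2}q_1+h^{5/2}\Osc+O(h^3),\qquad q_1:=\frac{P_1}{p}(h^2A)^2\psi,\label{eq}\\
P_*&=p+h^2\,(\text{regular})+h^{5/2}P_1\psi+O(h^{9/2}).\label{eP}
\end{align}
Let $G=(h^2A+2P_*)^{-1}$ and $G_0=(h^2A+2p)^{-1}$. These self-adjoint operators, as well as $h\nabla G$ and $h\nabla G_0$, are uniformly bounded on $L^2$.

Write $(\phi,\sigma)=(\phi_*,\sigma_*)+z$ with $z=(v,\Sigma)$, and set
\[
\hat\mu=h^2Av+F'(\phi_*+v)-F'(\phi_*),\qquad
\mathcal R=\big(P(\phi_*+v)-P_*\big)(\sigma_*-\mu_*+\Sigma-\hat\mu).
\]
Then \eqref{sc} is equivalent to $z_t=-\mathbb M\,\mathbb F(z)$, where
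\begin{gather*}
\mathbb M(\alpha,\beta)=\big(h^2A\alpha+P_*(\alpha-\beta),\ h^2A\beta-P_*(\alpha-\beta)\big),\\
\mathbb F(z)=(\hat\mu-G\mathcal R,\ \Sigma+G\mathcal R).
\end{gather*}
Here we used $\mathbb M(G\mathcal R,-G\mathcal R)=(\mathcal R,-\mathcal R)$. We work in
\[
\cH=\{(v,\Sigma)\in H^1\times L^2:\overline{v+\Sigma}=0\},\qquad \|z\|_h^2=\|v\|_{H^1}^2+h^{-2}\|\Sigma\|^2 .
\]
The operator $\mathbb M$ is inverted by taking the sum and the difference of its components. This gives
\begin{equation}\label{weak}
\fg(z_t,z')=-2h^2(\mathbb F(z),z')\qquad\text{for all }z'=(v',\Sigma')\in\cH,
\end{equation}
with the symmetric positive definite form
\[
\fg(z,z')=\big(A^{-1}(v+\Sigma),v'+\Sigma'\big)+h^2\big(G(v-\Sigma),v'-\Sigma'\big).
\]
Let $z_t+\cA z=0$ be the linearized equation, restricted to $\overline{v+\Sigma}=0$. Then
\begin{equation}\label{Ah}
\fg(\cA z,z')=2h^4\,\fh(z,z'),
\end{equation}
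where
\[
\fh(z,z')=(\nabla v,\nabla v')+(av,v')+h^{-2}(\Sigma,\Sigma')+\big(G(qv),\Sigma'-v'\big).
\]
Let $\fh_0$ be the symmetric form obtained from $\fh$ by replacing $a$ with $V$ and $q$ with $0$, and let $\cH_1=\{z\in\cH:\Pi v=0\}$. For $e\in E$ we have
\begin{equation}\label{h0}
|\fh(z,z')-\fh_0(z,z')|\le Ch^{1/4}\|z\|_h\|z'\|_h,\qquad \fh_0\big((e,0),\cdot\big)=0 .
\end{equation}
On $\cH$ we have $|\overline v|\le Ch\|z\|_h$. By \textbf{(E1)}, both $\fh_0$ and $\fh$ are therefore uniformly coercive on $\cH_1$.

\subsection{The reduced matrix}

Given $f\in L^2$, $\beta\in\R$ and $e\in E$, consider the following problem for $(v,c,b)\in H^2_N\times\R\times E$:
\begin{equation}\label{bord}
(A+a)v-G(qv)-c-b=f,\qquad \overline v+h^2\big(c-\overline{G(qv)}\big)=\beta,\qquad \Pi v=e .
\end{equation}
It is an $O(h^{1/4})$ perturbation of the problem with $a=V$, $q=0$ and $h=0$, which is uniquely solvable by \textbf{(E1)}. So it has a unique solution, and
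\begin{equation}\label{bordest}
\|v\|_{H^2}+|c|+\|b\|\le C(\|f\|+|\beta|+\|e\|).
\end{equation}
For $f=0$ and $\beta=0$ we write $b=\cB e$, which defines the \emph{reduced matrix} $\cB=\cB(\varpi)$. We also set
\[
r=G(qv),\qquad z(e)=\big(v,\ h^2(c-r)\big)\in\cH .
\]
Then $\|v-e\|_{H^2}+|c|+\|\cB e\|\le Ch^{1/4}\|e\|$, and
\begin{equation}\label{ze}
\fh(z(e),z')=(\cB e,v')\qquad\text{for all }z'\in\cH .
\end{equation}
By the Lax--Milgram lemma, there is a unique $z^*(e)\in(e,0)+\cH_1$ such that $\fh(\cdot,z^*(e))$ vanishes on $\cH_1$. Since $z-z(\Pi v)\in\cH_1$, we get from \eqref{ze}
\begin{equation}\label{zs}
\fh(z,z^*(e'))=(\cB\,\Pi v,e')\qquad\text{for all }z\in\cH,\ e'\in E .
\end{equation}
By \eqref{h0}, both $z(e)$ and $z^*(e)$ lie within $Ch^{1/4}\|e\|$ of $(e,0)$ in the norm $\|\cdot\|_h$.

\begin{proposition}\label{matrix}
As $h\to0$, uniformly in $\varpi=(S,K)$,
\begin{equation}\label{Bexp}
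\tfrac12(\cB+\cB^T)=h^{1/4}\big(S+o(1)\big),\qquad \tfrac12(\cB-\cB^T)=h^5\big(K+o(1)\big).
\end{equation}
Consequently, for each small $h$, the range of $\varpi\mapsto\cB(\varpi)$ contains a neighborhood of $0$ in the space of all linear maps on $E$.
\end{proposition}

\begin{proof}
Let $e,e'\in E$ have norm one. A prime marks the quantities associated with $e'$. Remainders are measured in $L^2$ unless we say otherwise. Since $(A+V)e'=0$ and $\overline{e'}=0$, we have
\[
(\cB e,e')=((a-V)v-r,e')=h^{1/4}(V_Se,e')+O(h^{1/2}).
\]
Together with \eqref{VS}, this proves the first formula. We turn to the second.

\medskip
\textbf{Step 1. Oscillating data.} For a unit vector $\xi$ and a regular, compactly supported $f$,
\begin{equation}\label{sym}
h^2A(e^{i\xi\cdot x/h}f)=e^{i\xi\cdot x/h}(1-2ih\partial_\xi-h^2\Delta)f .
\end{equation}
We can invert this operator, and the same operator plus $2p$, by a finite Neumann series. It follows that $G_0\Osc=\Osc+O(h^{10})$, and more precisely
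\begin{equation}\label{G0}
G_0(e^{i\xi\cdot x/h}f)=e^{i\xi\cdot x/h}\big(gf+2ihg^2\partial_\xi f+h^2\mathcal Sf\big)+O(h^3),
\end{equation}
where $\mathcal S=g^2\Delta-4g^3\partial_\xi^2$. It also follows that each $f=\Osc$ can be written as $A(h^2\tilde f)+O(h^{10})$, with $\tilde f=\Osc$ and $\tilde f=f+O(h)$.

Let $v_f$ solve \eqref{bord} with such an $f$ and with $\beta=0$, $e=0$. Then $v_f-h^2\tilde f$ solves \eqref{bord} with data of size $O(h^2)$. By \eqref{bordest}, $v_f=O(h^2)$. These data are in fact of the form $h^2\Osc+O(h^{5/2})$. Applying the bound just obtained to their oscillating part, we find
\begin{equation}\label{gain}
v_f=h^2f+O(h^{5/2}).
\end{equation}

\textbf{Step 2. Expansion of $v$ and $r$.} Let $(y,\tilde c,\tilde b)\in H^2_N\times\R\times E$ solve
\[
(A+W)y=\tilde c+\tilde b,\qquad \overline y+h^2\tilde c=0,\qquad \Pi y=e .
\]
By elliptic regularity, $y$ is regular and $y\to e$ in $C^2(\overline\Omega)$. From \eqref{eq}, \eqref{eP} and the identity
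\begin{equation}\label{res}
G-G_0=-2G(P_*-p)G_0,
\end{equation}
used twice, we get
\begin{equation}\label{Gqy}
G(qy)=h^{1/2}G_0(q_1y)+h^{5/2}\Osc+O(h^3).
\end{equation}
The difference $v-y$ solves \eqref{bord} with $e=0$, $\beta=h^2\overline{G(qy)}=O(h^5)$ and
\[
f=G(qy)-(a-W)y=h^{1/2}f_1+O(h^3).
\]
Here $f_1=\Osc$ and $f_1=\Psi y+O(h)$, where $\Psi=(gP_1/p-F_3)\psi$. By \eqref{gain} and \eqref{bordest},
\begin{equation}\label{vexp}
v=(1+h^{5/2}\Psi)\,y+O(h^3).
\end{equation}
Note that $\Psi$ does not depend on $e$. In particular, $r=G(qy)+O(h^3)$, and \eqref{Gqy} shows that
\begin{equation}\label{rweak}
(r,f)=O(h^3)\qquad\text{for every regular }f .
\end{equation}

\textbf{Step 3. Two exact identities.} Put $Z=rv'-r'v$. We have $(\cB e,e')=(\cB e,v')=((A+a)v-r-c,v')$ and $\overline v=-h^2(c-\overline r)$. Therefore
\[
(\cB e,e')-(\cB e',e)=-\int_\Omega Z\dx-h^2\big[c\,(r',1)-c'(r,1)\big].
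\]
Since $c,c'=O(h^{1/4})$, \eqref{rweak} gives
\begin{equation}\label{id1}
(\cB e,e')-(\cB e',e)=-\int_\Omega Z\dx+o(h^5).
\end{equation}
Next, the quantity $(r,(h^2A+2P_*)v')=(qv,v')$ is symmetric in $e$ and $e'$. Insert in it
\[
h^2Av'=h^2(r'+c'+\cB e')-F''(\phi_*)v'
\]
and take the antisymmetric part. With $\Gamma=h^{-2}(F''(\phi_*)-2P_*+2p)$, we obtain
\[
\int_\Omega(2p-h^2\Gamma)Z\dx=h^2(r',c+\cB e)-h^2(r,c'+\cB e').
\]
The right-hand side is again $o(h^5)$ by \eqref{rweak}. Hence
\begin{equation}\label{id2}
\int_\Omega Z\dx=\frac{h^2}{2p}\int_\Omega\Gamma Z\dx+o(h^5).
\end{equation}
By \eqref{ea} and \eqref{eP}, we have in $L^\infty$
\begin{equation}\label{Gam}
\Gamma=(\text{regular})+h^{1/2}(F_3-2P_1)\psi+O(h^{5/2}).
\end{equation}

\textbf{Step 4. A commutator estimate.} For an operator $T$ put
\[
\mathcal Z_T(f)=y'\,T(fy)-y\,T(fy')=[y',T](fy)-[y,T](fy').
\]
Let $\hat q=(1+h^{5/2}\Psi)q=h^{1/2}q_1+O(h^{5/2})$. By \eqref{vexp}, $r=G(\hat qy)+O(h^{7/2})$. Since $r=O(h^{1/2})$, it follows that
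\[
Z=(1+h^{5/2}\Psi)\,\mathcal Z_G(\hat q)+O(h^{7/2})\qquad\text{in }L^1 .
\]
Multiplication by $y$ preserves $H^2_N$, and $[y,G]=G[h^2A,y]G$. So $[y,G]$ has norm $O(h)$ on $L^2$, and the same holds for $[y,G_0]$. By \eqref{res}, $[y,G-G_0]$ has norm $O(h^3)$. Therefore
\[
Z=h^{1/2}\mathcal Z_{G_0}(q_1)+O(h^{7/2})\qquad\text{in }L^1 .
\]
By \eqref{G0} and Step 1, $\mathcal Z_{G_0}(q_1)=h\,\Osc+O(h^{10})$. So the regular part of \eqref{Gam} is negligible, and
\begin{equation}\label{id3}
\int_\Omega\Gamma Z\dx=(F_3-2P_1)\,h\,\big(\psi,\mathcal Z_{G_0}(q_1)\big)+O(h^{7/2}).
\end{equation}

\textbf{Step 5. The non-reciprocal term.} Since $G_0$ is self-adjoint,
\[
\big(\psi,\mathcal Z_{G_0}(q_1)\big)=\frac{P_1}{p}\big[I(y,y')-I(y',y)\big],\qquad
I(y,y')=\big(y\,(h^2A)^2\psi,\ G_0(\psi y')\big).
\]
Products of different waves in $\psi$ contribute $O(h^{10})$, so it suffices to consider $\psi=\chi\cos(\xi\cdot x/h)$. By \eqref{sym},
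\[
(h^2A)^2(e^{i\xi\cdot x/h}\chi)=e^{i\xi\cdot x/h}\big(\chi-4ih\partial_\xi\chi+h^2\chi_2\big)+O(h^3),
\]
with a real function $\chi_2$. Combining this with \eqref{G0}, we find
\begin{align*}
I(y,y')=\frac12\int_\Omega\Big[&g\chi(\chi+h^2\chi_2)yy'+h^2\chi y\,\mathcal S(\chi y')\\
&-8h^2g^2\,y\,\partial_\xi\chi\,\partial_\xi(\chi y')\Big]\dx+O(h^3).
\end{align*}
The integrals of the first two terms are symmetric in $y$ and $y'$. An integration by parts in the third gives
\[
I(y,y')-I(y',y)=2h^2g^2\int_\Omega\chi^2\big(y\,\partial_\xi^2y'-y'\partial_\xi^2y\big)\dx+O(h^3).
\]
Now let $y\to e$ and $y'\to e'$, and collect \eqref{id1}, \eqref{id2}, \eqref{id3} and \eqref{Kdef}. The result is
\[
(\cB e,e')-(\cB e',e)=2h^5\sum_l\tau_l(K)^2(K_{\chi_l,\xi_l}e,e')+o(h^5).
\]
By \eqref{tau}, this is the second formula in \eqref{Bexp}.

Finally, the map
\[
\varpi\mapsto\big(\tfrac12h^{-1/4}(\cB+\cB^T),\ \tfrac12h^{-5}(\cB-\cB^T)\big)
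\]
is continuous and uniformly close to the identity on a product of two unit balls. Brouwer's theorem gives the last assertion.
\end{proof}

The next lemma is what makes the invariant manifold attracting.

\begin{lemma}\label{spec}
Let $h$ be small and $\cB(\varpi)=0$. Then $0$ is a semisimple eigenvalue of $\cA$, with $\ker\cA=z(E)$, and all other eigenvalues have positive real parts.
\end{lemma}

\begin{proof}
The formula for the kernel follows from \eqref{Ah}, \eqref{ze} and the coercivity on $\cH_1$. Let
\[
\cH_2=\{z\in\cH:\fg(z,z^*(e'))=0\text{ for all }e'\in E\}.
\]
Write a real $z\in\cH_2$ as $(e,0)+z_1$, with $z_1\in\cH_1$. Then
\[
0=\fg(z,z^*(e))\ge(\cG e,e)-Ch^{1/4}\|e\|^2-C\|z_1\|_h\|e\| .
\]
Since $\cG$ is positive definite, $\|z\|_h\le C\|z_1\|_h$. By \eqref{h0},
\[
\fh(z,z)\ge\fh_0(z_1,z_1)-Ch^{1/4}\|z\|_h^2>0\qquad\text{if }z\ne0 .
\]
Thus, after complexification, ${\rm Re}\,\fh(z,z)>0$ on $\cH_2\setminus\{0\}$.

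By \eqref{Ah} and \eqref{zs}, every element of $\cH$ in the range of $\cA$ lies in $\cH_2$. If $\cA z=\Lambda z$ with $\Lambda\ne0$ and $z\neq0$, then $z\in\cH_2$ and $\Lambda\fg(z,z)=2h^4\fh(z,z)$. Hence ${\rm Re}\,\Lambda>0$. If $z$ belongs to both the kernel and the range, then $z\in\cH_2$ and $\fh(z,z)=0$, so $z=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\textbf{Step 1. Choice of the parameters.} Fix a small $h$ and a sequence $\vartheta_n\searrow0$. By Proposition \ref{matrix}, for large $n$ there is $\varpi_n$ such that
\begin{equation}\label{choice}
\cB(\varpi_n)=-\vartheta_nh^{-2}\cG B,
\end{equation}
with $B$ from \eqref{model}. Along a subsequence, $\varpi_n\to\varpi_0$, and $\cB(\varpi_0)=0$.

We apply Proposition \ref{cm} at $\varpi_0$, with $l=k+4$, on the space where $\overline{v+\Sigma}=0$. Its spectral hypothesis is Lemma \ref{spec}. The parameter is $\zeta=(\varpi-\varpi_0,u',m')$. Here $u'\in L^2$ has zero mean and is added to the medication in \eqref{steady}, and $m'\in\R$ changes the mass through $z=(\phi-\phi_*,\sigma-\sigma_*-m')$. Since $\Pi v$ is a coordinate on $\ker\cA$, we can use $e=\Pi v$ as a coordinate on the center manifold. Let $\dot e=f(e,\zeta)$ be the reduced equation, and put $\zeta_n=(\varpi_n-\varpi_0,0,0)$. Then $f(0,\zeta_n)=0$, because $z=0$ is an equilibrium.

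\medskip
\textbf{Step 2. The linear part.} Define $\cG_h$ on $E$ by $(\cG_he,e')=\fg(z(e),z^*(e'))$, evaluated at $\varpi_0$. Then $\cG_h\to\cG$ as $h\to0$.

The tangent space at $0$ of the center manifold for $\zeta_n$ is invariant under the linearization at $\varpi_n$, and it converges to $z(E)$ as $n\to\infty$. Apply \eqref{Ah} and \eqref{zs}, at $\varpi_n$, to the elements of this tangent space. We obtain
\[
\cG_{h,n}D_ef(0,\zeta_n)=-2h^4\cB(\varpi_n),\qquad\text{with }\cG_{h,n}\to\cG_h\text{ as }n\to\infty .
\]
By \eqref{choice},
\begin{equation}\label{lin}
(2h^2\vartheta_n)^{-1}D_ef(0,\zeta_n)\to\cG_h^{-1}\cG B\qquad\text{as }n\to\infty .
\end{equation}

\textbf{Step 3. The quadratic part.} Let $\zeta=0$. On the center manifold, $z=z(e)+O(\|e\|^2)$. Test \eqref{weak} with $z^*(e')$. The linear part of $\mathbb F$ drops out by \eqref{zs}, and so
\[
f(e,0)=-2h^2\cG_h^{-1}\mathcal F_h(e)+O(\|e\|^3),\qquad(\mathcal F_h(e),e')=\big(\mathbb F_2(z(e)),z^*(e')\big),
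\]
where $\mathbb F_2$ is the quadratic part of $\mathbb F$. The quadratic parts of $\hat\mu$ and $\mathcal R$ at $z(e)=(v,\Sigma)$ are
\[
\tfrac12F'''(\phi_*)v^2\qquad\text{and}\qquad\tfrac12P''(\phi_*)(\sigma_*-\mu_*)v^2+P'(\phi_*)\,v\,\big(\Sigma-h^2(A+a)v\big).
\]
We have $\sigma_*-\mu_*=O(h^{5/2})$ and $\Sigma-h^2(A+a)v=-2h^2r$, while $v\to e$ in $H^2$. Therefore
\begin{equation}\label{qu}
\mathcal F_h(e)\to\tfrac12F_3\Pi(e^2)\qquad\text{as }h\to0 .
\end{equation}

\textbf{Step 4. Conclusion.} For fixed $h$, Taylor's formula and Steps 2 and 3 give
\[
\frac{f(\vartheta_ne,\zeta_n)}{2h^2\vartheta_n^2}\ \longrightarrow\ Y_h(e):=\cG_h^{-1}\big(\cG Be-\mathcal F_h(e)\big)\qquad\text{in }C^{k+1}_{\rm loc}(E)\text{ as }n\to\infty .
\]
As $h\to0$, the coefficients of the polynomial field $Y_h$ converge to those of \eqref{model}. This convergence is uniform with respect to the choice of $\varpi_0$. By Proposition \ref{fen}(1), there is $h_0>0$ such that $Y_h$ carries $X$ for all $h\le h_0$. Set $R_0=1/h_0$.

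Given $h\le h_0$, choose $n$ so large that the rescaled field above carries $X$. The same is then true with $\zeta_n$ replaced by $(\varpi_n-\varpi_0,u',m')$, for all small $u'$ and $m'$. Multiply the resulting invariant manifolds by $\vartheta_n$ and lift them to the center manifold. This gives property (1) of Definition \ref{real}, with $\nu=2h^2\vartheta_n$. Property (2) and the common open set of attracted data follow from Proposition \ref{fen}(1) and Proposition \ref{cm}(2). The medication $u_R$ is the function $u$ of \eqref{steady} at $\varpi_n$, written in the original variables, and $m_R=\overline{\phi_*+\sigma_*}$. This proves Theorem \ref{main}.\hfill$\square$

\section{Constant Proliferation Rate}

The condition $P_1\ne0$ cannot simply be dropped from Theorem \ref{main}, as the following result shows.

\begin{proposition}\label{const}
Let $P\equiv p>0$, and let $u\in L^2(\Omega_R)$ have zero mean. With $A$ acting on $\Omega_R$, set
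\[
\mu_u=p(A+2p)^{-1}A^{-1}u,\qquad\sigma_u=A^{-1}u-\mu_u .
\]
Then $\mathcal E_u=\mathcal E-(\mu_u,\phi)-(\sigma_u,\sigma)$ is a strict Lyapunov functional for \eqref{p1}--\eqref{bc}. In particular, every recurrent solution is stationary.
\end{proposition}

\begin{proof}
We have $A\mu_u=p(\sigma_u-\mu_u)$ and $A\sigma_u=-p(\sigma_u-\mu_u)+u$. Hence $\tilde\mu=\mu-\mu_u$ and $\tilde\sigma=\sigma-\sigma_u$ satisfy
\[
\phi_t+A\tilde\mu=p(\tilde\sigma-\tilde\mu),\qquad\sigma_t+A\tilde\sigma=-p(\tilde\sigma-\tilde\mu).
\]
Testing with $\tilde\mu$ and $\tilde\sigma$ gives
\[
\frac{\rm d}{{\rm d}t}\mathcal E_u+\|\nabla\tilde\mu\|^2+\|\nabla\tilde\sigma\|^2+p\|\tilde\sigma-\tilde\mu\|^2=0 .
\]
The dissipation vanishes only when $\phi_t=\sigma_t=0$.
\end{proof}

\section{Appendix}

We prove Lemma \ref{pot}. The potential is built from a weight that concentrates on a complete graph of chambers and ducts, in the manner of \cite{CdV}. This is the only place where we need three dimensions rather than two.

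\medskip
\textbf{Step 1. The weight.} Choose $\binom{M+2}{2}$ points of $\R^M$ on which no nonzero polynomial of degree at most two vanishes identically. List them, together with their negatives, as $y_0,\dots,y_N$.

Place in $\omega$ cubes $D_0,\dots,D_N$ of equal volume $v_0$, with disjoint closures. Join each pair by a thin tube $T_{ij}$ around a smooth arc that meets a face of each of the two cubes orthogonally. In $\R^3$ the tubes can be chosen with disjoint closures, touching the cubes only at their ends. Together the cubes and tubes form a connected Lipschitz domain $D$ with $\overline D\subset\omega$.

Let $H_{ij}$ minimize the Dirichlet integral on $T_{ij}$ with values $0$ and $1$ on the ends at $D_i$ and $D_j$. Let $c_{ij}>0$ be the minimum. For $\mathbf a\in\R^{N+1}$, let $f_{\mathbf a}\in H^1(\Omega)$ depend linearly on $\mathbf a$ and be equal to $a_i$ on $D_i$ and to $a_i+(a_j-a_i)H_{ij}$ on $T_{ij}$.

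The parameters are $\kappa=(\kappa_{ij})_{i<j}$, close to $\kappa^0_{ij}=v_0/(N+1)$, and a small vector $\beta\in\R^{N+1}$ with $\sum\beta_i=0$. For small $\delta>0$ define $\varphi>0$ by
\[
\varphi^2=\delta^4+\sum_i(1+\beta_i)\theta_i+\delta^2\sum_{i<j}\frac{\kappa_{ij}}{c_{ij}}\theta_{ij}.
\]
The cutoffs $\theta_i,\theta_{ij}\in C_c^\infty(\omega;[0,1])$ equal one on $D_i$ and $T_{ij}$, respectively. Let $L_\delta$ be the set where some cutoff differs from the corresponding indicator function. We choose the cutoffs so that
\[
|L_\delta|\le\delta^{12},\qquad\int_{L_\delta}|\nabla f_{\mathbf a}|^2\dx\le\delta^3|\mathbf a|^2 .
\]

\textbf{Step 2. The limit $\delta\to0$.} Put
\[
\mathfrak q_\kappa(\mathbf a)=\sum_{i<j}\kappa_{ij}(a_i-a_j)^2,\qquad\mathfrak m_\beta(\mathbf a)=v_0\sum_i(1+\beta_i)a_i^2 .
\]
Let $\delta\to0$, with convergent parameters, and suppose that
\[
\int_\Omega\varphi^2\big(f^2+\delta^{-2}|\nabla f|^2\big)\dx\le C .
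\]
Then $\|\nabla f\|_{L^2(D_i)}\le C\delta$. By Poincar\'e's inequality, $\|f\|_{H^1(D)}\le C$ and $\|f\|_{H^1(\Omega)}\le C/\delta$. Along a subsequence, $f$ converges weakly in $H^1(D)$ to a function that equals a constant $a_i$ on each $D_i$. By the Sobolev embedding and the bound on $|L_\delta|$,
\begin{equation}\label{L3}
\varphi f\to\sum_i\sqrt{1+\beta_i}\,a_i\mathbf 1_{D_i}\qquad\text{in }L^3(\Omega).
\end{equation}
Furthermore,
\[
\liminf\ \delta^{-2}\int_\Omega\varphi^2|\nabla f|^2\dx\ge\mathfrak q_\kappa(\mathbf a).
\]
The choice $f=f_{\mathbf a}$ attains this bound. Whenever the energies converge to $\mathfrak q_\kappa(\mathbf a)$, the limit on $D$ is $f_{\mathbf a}$, and the term $\delta^4$ of the weight contributes nothing, that is,
\begin{equation}\label{back}
\delta\|\nabla f\|_{L^2(\Omega)}\to0 .
\end{equation}

Let $0=\lambda_0<\lambda_1\le\dots$ be the Neumann eigenvalues of $-{\rm div}(\varphi^2\nabla f)=\lambda\varphi^2f$. We apply the min-max principle to the facts above. The numbers $\delta^{-2}\lambda_1,\dots,\delta^{-2}\lambda_N$ converge to the positive eigenvalues of $\mathfrak q_\kappa$ relative to $\mathfrak m_\beta$, and $\delta^{-2}\lambda_{N+1}\to+\infty$. Along subsequences, the normalized eigenfunctions converge, with their energies, to functions $f_{\mathbf a}$ with $\mathbf a$ an eigenvector.

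\medskip
\textbf{Step 3. Exact multiplicity.} Let $\mathcal W_\delta$ be the span of the eigenfunctions for $\lambda_1,\dots,\lambda_N$, and let $\R^{N+1}_0=\{\mathbf a:\sum a_i=0\}$. Take the means over the cubes and subtract their average. For small $\delta$, this identifies $\mathcal W_\delta$ with $\R^{N+1}_0$. Denote by $\Phi_\delta(\kappa,\beta)$ the pair of forms on $\R^{N+1}_0$ that correspond to
\[
\int_\Omega\varphi^2\big(\delta^{-2}|\nabla f|^2-f^2\big)\dx\qquad\text{and}\qquad\int_\Omega\varphi f\dx .
\]
The map $\Phi_\delta$ is continuous, because $\lambda_N<\lambda_{N+1}$. By Step 2 it converges uniformly to the smooth map $\Phi$ given by the forms
\[
\mathfrak q_\kappa-\mathfrak m_\beta\quad\text{and}\quad v_0\sum\sqrt{1+\beta_i}\,a_i\qquad\text{on }\Big\{\sum(1+\beta_i)a_i=0\Big\},
\]
where this hyperplane is identified with $\R^{N+1}_0$ in the same way.

We have $\Phi(\kappa^0,0)=0$. The map $\kappa\mapsto\mathfrak q_\kappa$ is a linear bijection onto the quadratic forms on $\R^{N+1}_0$. The second component of $\Phi$ does not depend on $\kappa$, and it equals $-\frac{v_0}2\sum\beta_ia_i+O(|\beta|^2)$ on $\R^{N+1}_0$. So $D\Phi(\kappa^0,0)$ is invertible. By Brouwer's theorem, $\Phi_\delta$ has a zero, which can be chosen to tend to $(\kappa^0,0)$ as $\delta\to0$. For these parameters,
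\[
\lambda_1=\dots=\lambda_N=\delta^2,\qquad\int_\Omega\varphi f\dx=0\quad\text{for all }f\in\mathcal W_\delta .
\]
Set $V=\Delta\varphi/\varphi-\delta^2$. This function is constant outside a compact subset of $\omega$, and
\[
(A+V)(\varphi f)=-\varphi^{-1}{\rm div}(\varphi^2\nabla f)-\delta^2\varphi f .
\]
Hence $A+V$ has the eigenvalues $\lambda_l-\delta^2$, and $E=\varphi\mathcal W_\delta$.

\medskip
\textbf{Step 4. Verification of \textbf{(E1)}--\textbf{(E4)} for small $\delta$.} The elements of $E$ have zero mean by Step 3. If $\overline v=0$ and $\Pi v=0$, write $v=\alpha\varphi+v_1$ with $v_1$ orthogonal to $\varphi$ and $E$. From $\overline v=0$ we get $|\alpha|\le C\|v_1\|$, with $C$ independent of $\delta$. Thus
\[
\int_\Omega(|\nabla v|^2+Vv^2)\dx\ge(\lambda_{N+1}-C\delta^2)\|v_1\|^2 .
\]
Since $\delta^{-2}\lambda_{N+1}\to+\infty$ and $V$ is bounded for each fixed $\delta$, \textbf{(E1)} follows.

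For the remaining properties it suffices to argue along a sequence $\delta\to0$. Write the orthonormal basis of $E$ as $\varphi\mathbf f$, with $\mathbf f:\Omega\to\R^N$. Along a subsequence, $\mathbf f$ converges on $D_i$ to a vector $\mathbf f^i$, and on $T_{ij}$ to $\mathbf f^i+(\mathbf f^j-\mathbf f^i)H_{ij}$. By \eqref{L3}, the vectors $\mathbf f^i$ span $\R^N$.

Suppose that \textbf{(E2)} fails along the sequence. Then there are symmetric bilinear forms of norm one that vanish on $(\mathbf f,\mathbf f)$ in $\omega$. A limit $S$ of these forms satisfies $S(\mathbf w,\mathbf w)=0$ for all $\mathbf w$ on every segment $[\mathbf f^i,\mathbf f^j]$. So $S(\mathbf f^i,\mathbf f^j)=0$ for all $i,j$, and $S=0$. This is a contradiction.

Suppose that \textbf{(E3)} fails. Then $\delta^{-2}J_\Theta=\delta^{-2}\varphi^2\Theta(\mathbf f,\nabla\mathbf f)$ is affine on $\omega$, for some antisymmetric forms $\Theta$ of norm one, which we may assume to converge. On a fixed ball with closure in $\omega\setminus\overline D$, its $L^1$ norm is at most $C\delta^2\|\mathbf f\|\|\nabla\mathbf f\|$. This tends to zero by \eqref{back} and the bound $\|\mathbf f\|\le C/\delta$. Being affine, the field tends to zero on all of $\omega$. But inside $T_{ij}$ it converges in the sense of distributions to
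\[
\frac{\kappa^0_{ij}}{c_{ij}}\,\Theta(\mathbf f^i,\mathbf f^j)\,\nabla H_{ij},
\]
where $\Theta$ now denotes the limit form. Hence $\Theta(\mathbf f^i,\mathbf f^j)=0$ for all $i,j$, and $\Theta=0$. This is again a contradiction.

Finally, by \eqref{L3}, the space $E$ converges in $L^3$ to $E_0=\{\sum a_i\mathbf 1_{D_i}:\sum a_i=0\}$. Linear independence is an open condition, so it suffices to check \textbf{(E4)} for $E_0$. Let $\eta^j$ take on $D_i$ the value of the $j$-th coordinate of $y_i$. The list of points is symmetric, so $\eta^j\in E_0$ and all triple products $\int_\Omega\eta^i\eta^j\eta^l\dx$ vanish. Suppose that
\[
\sum_j\alpha_j\cG\eta^j+\sum_{i\le j}\alpha_{ij}\Pi(\eta^i\eta^j)=0 .
\]
Testing with $\eta=\sum\alpha_j\eta^j$ gives $(\cG\eta,\eta)=0$. Hence $\eta=0$, and $\alpha_j=0$ for all $j$ by the choice of the points. The quadratic form with coefficients $\alpha_{ij}$ is then constant on $\{y_0,\dots,y_N\}$, so it vanishes for the same reason. This proves Lemma \ref{pot}.\hfill$\square$

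\begin{thebibliography}{99}

\bibitem{CRW} C. Cavaterra, E. Rocca and H. Wu, Long-time dynamics and optimal control of a diffuse interface model for tumor growth, Appl. Math. Optim. 83 (2021), 739--787; arXiv:1901.07500.

\bibitem{CdV} Y. Colin de Verdi\`ere, Sur la multiplicit\'e de la premi\`ere valeur propre non nulle du laplacien, Comment. Math. Helv. 61 (1986), 254--270.

\bibitem{CGRS} P. Colli, G. Gilardi, E. Rocca and J. Sprekels, Optimal distributed control of a diffuse interface model of tumor growth, Nonlinearity 30 (2017), 2518--2546.

\bibitem{CL} V. Cristini and J. Lowengrub, Multiscale Modeling of Cancer, Cambridge University Press, 2010.

\bibitem{Fe1} N. Fenichel, Persistence and smoothness of invariant manifolds for flows, Indiana Univ. Math. J. 21 (1971), 193--226.

\bibitem{Fe2} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, J. Differential Equations 31 (1979), 53--98.

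\bibitem{FGR} S. Frigeri, M. Grasselli and E. Rocca, On a diffuse interface model of tumour growth, European J. Appl. Math. 26 (2015), 215--243.

\bibitem{GLSS} H. Garcke, K. F. Lam, E. Sitka and V. Styles, A Cahn--Hilliard--Darcy model for tumour growth with chemotaxis and active transport, Math. Models Methods Appl. Sci. 26 (2016), 1095--1148.

\bibitem{GY} H. Garcke and S. Yayla, Long-time dynamics for a Cahn--Hilliard tumor growth model with chemotaxis, Z. Angew. Math. Phys. 71 (2020); arXiv:2005.02803.

\bibitem{GOPW} M. Grasselli, B. Ouyang, A. Poiatti and H. Wu, The Cahn--Hilliard--Darcy--Forchheimer system with surfactant: existence and long-time behavior of global weak solutions, arXiv:2603.22172.

\bibitem{GP} M. Grasselli and A. Poiatti, Convergence to equilibrium of weak solutions to the Cahn--Hilliard equation with non-degenerate mobility and singular potential, arXiv:2510.17296.

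\bibitem{HZO} A. Hawkins-Daarud, K. G. van der Zee and J. T. Oden, Numerical simulation of a thermodynamically consistent four-species tumor growth model, Int. J. Numer. Methods Biomed. Eng. 28 (2012), 3--24.

\bibitem{He} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, Invariant Manifolds, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{KPSY} P. Knopf, A. Poiatti, J. Stange and S. Yayla, Long-time dynamics of a bulk-surface convective Cahn--Hilliard system: pullback attractors and convergence to equilibrium, arXiv:2603.10923.

\bibitem{MRS} A. Miranville, E. Rocca and G. Schimperna, On the long time behavior of a tumor growth model, J. Differential Equations 267 (2019), 2616--2642.

\bibitem{Po1} P. Pol\'a\v cik, Complicated dynamics in scalar semilinear parabolic equations in higher space dimension, J. Differential Equations 89 (1991), 244--271.

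\bibitem{Po2} P. Pol\'a\v cik, High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations, J. Differential Equations 119 (1995), 24--53.

\bibitem{PR} M. Prizzi and K. P. Rybakowski, Inverse problems and chaotic dynamics of parabolic equations on arbitrary spatial domains, J. Differential Equations 142 (1998), 17--53.

\bibitem{S} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983), 525--571.

\bibitem{V} S. A. Vakulenko, Dissipative systems generating any structurally stable chaos, Adv. Differential Equations 5 (2000), 1139--1178.

\bibitem{VS} S. Vakulenko and I. Sudakov, Complex bifurcations in B\'enard--Marangoni convection, J. Phys. A 49 (2016), 424001.

\bibitem{VI} A. Vanderbauwhede and G. Iooss, Center manifold theory in infinite dimensions, Dynamics Reported (N.S.) 1, Springer, 1992, 125--163.

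\bibitem{Z} D. Zwicker, R. Seyboldt, C. A. Weber, A. A. Hyman and F. J\"ulicher, Growth and division of active droplets provides a model for protocells, Nature Phys. 13 (2017), 408--413.

\end{thebibliography}

\end{document}
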